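\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{Complete Classification of Domain Wall Solitons\\ in Electroweak Type Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all solutions over the real line of the BPS domain wall equations of the Ambj{\o}rn--Olesen electroweak theory, with no boundary condition assumed. Up to translation, a solution is uniquely specified by its total $W$-condensate $N$ and the two decay rates $a,b\in(0,\infty]$ of the condensate, and it exists if and only if $0<N<2\min\{a,b\}$. For finite rates this replaces the sufficient condition of Cao, Chen, and Yang by the optimal one and adds uniqueness. Infinite rates give new walls, which join the Higgs phase to the symmetric phase or to itself. We also classify all solutions of the domain wall equations of the $U(2)$ gauge theory. In particular, we prove existence and uniqueness of the wall found numerically by Bolognesi, Chatterjee, Gudnason, and Konishi.
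\end{abstract}

\section{Introduction}

A domain wall is a static field configuration which depends on one coordinate and separates two regions, each occupied by a phase of the theory. In a gauge theory at the critical, or BPS, coupling, such configurations obey ordinary differential equations with exponential nonlinearities. Abelian models lead to a single equation, which can be treated by quadrature. Non-Abelian models lead to coupled systems, and it takes some analysis to decide which walls exist and how many there are.

The electroweak theory is a basic example. Ambj{\o}rn and Olesen \cite{AO1,AO2} found BPS equations for the condensation of $W$-bosons in a strong magnetic field, whose vortex solutions were studied by Spruck and Yang \cite{SY} and by Bartolucci and Tarantello \cite{BT}, among others. Cao, Chen, and Yang \cite{CCY} reduced these equations to one dimension. By constrained minimization they constructed a four-parameter family of solutions, under a sufficient condition on the parameters. Their theorem leaves open the exact range of the parameters and the uniqueness of the solution. Moreover, the Higgs field of their solutions vanishes at both ends of the line, so that none of these solutions joins two different phases. The later work on such walls known to us, for example \cite{CC}, concerns other models. In this paper we settle these matters by describing every solution.

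First, we treat the electroweak equations. The results are stated in Section 2. In Section 3 we find the possible behavior at infinity and obtain the necessary condition from an integral identity. In Section 4 we prove uniqueness. The action functional is indefinite, so the usual convexity argument is unavailable. We compare the Higgs fields of two solutions at equal positions, but their $W$-fields at equal values of the accumulated condensate. The second comparison is a form of McCann's displacement convexity \cite{Mc}, which has been used for uniqueness in other one-dimensional problems, for instance in \cite{CCELM,CHMV}. In Section 5 we deduce existence from uniqueness, a compactness lemma, and invariance of domain.

Next, in Sections 6 and 7, we apply the same scheme to the $U(2)$ equations of Bolognesi {\em et al} \cite{Bol}. For these, the solutions vanishing at both ends, and those with two equal components, were determined in \cite{CCY}. We determine all the others.

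Section 8 summarizes the results.

\section{Electroweak domain walls and their classification}

Let $g,\vp_0>0$ be the $SU(2)$ coupling constant and the vacuum value of the Higgs field, and let $\theta\in(0,\frac\pi2)$ be the Weinberg angle. The domain wall equations of \cite{CCY} for the $W$-field $w$, the Higgs field $\vp$, and the gauge potentials $P,Z$ are
\begin{equation}\label{first}
\begin{aligned}
w'&=-g(P\sin\theta+Z\cos\theta)w, & \vp'&=\frac{g}{2\cos\theta}Z\vp,\\
P'&=\frac{g\vp_0^2}{2\sin\theta}+2g\sin\theta\, w^2,\quad & Z'&=\frac{g(\vp^2-\vp_0^2)}{2\cos\theta}+2g\cos\theta\, w^2.
\end{aligned}
\end{equation}
If $w$ or $\vp$ has a zero, it vanishes identically and the system reduces to a scalar problem solvable by quadrature. We therefore assume $w,\vp>0$. Then the first two equations determine $P$ and $Z$, and \eqref{first} is equivalent to
\begin{equation}\label{second}
(\ln w^2)''=-g^2\vp^2-4g^2w^2,\qquad
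(\ln\vp^2)''=\lm\Big(\frac{\vp^2}{\vp_0^2}-1\Big)+2g^2w^2,\qquad \lm=\frac{g^2\vp_0^2}{2\cos^2\theta}.
\end{equation}
A {\em solution} will mean a classical solution on all of $\R$. Integrals without limits are over $\R$.

Since $\ln w^2$ is concave, every solution has well-defined, possibly infinite, invariants
\begin{equation}\label{inv}
N=4g^2\int w^2,\qquad a=-\lim_{x\to\infty}(\ln w^2)',\qquad b=\lim_{x\to-\infty}(\ln w^2)'.
\end{equation}
By \eqref{first}, $N\sin\theta/(2g)$ is the magnetic flux per unit length in excess of the uniform background. Set
\[
\PP=\big\{(N,a,b)\in(0,\infty)\times(0,\infty]\times(0,\infty]\ \big|\ N<2\min\{a,b\}\big\}.
\]
Our main theorem is as follows.

\begin{theorem}\label{main}
For any $g,\vp_0>0$ and $0<\theta<\frac\pi2$, the following hold for \eqref{second}.
\begin{enumerate}
\item[(i)] Every solution has $(N,a,b)\in\PP$. Conversely, every point of $\PP$ is realized by a solution, which is unique up to translation. If solutions are normalized by $w'(0)=0$ and topologized by their Cauchy data at $0$, this correspondence is a homeomorphism onto $\PP$.
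\item[(ii)] If $a<\infty$, the solution approaches the symmetric phase as $x\to\infty$, with
\[
\ln w^2=-ax+C_1+\mathrm{o}(1),\qquad \ln\vp^2=-\tfrac\lm2x^2+C_2x+C_3+\mathrm{o}(1).
\]
If $a=\infty$, it approaches the Higgs phase as $x\to\infty$, with
\[
\ln w^2=-\tfrac12g^2\vp_0^2x^2+C_1x+C_2+\mathrm{o}(1),\qquad \vp=\vp_0+\mathrm{O}(\e^{-\sqrt\lm\,x}).
\]
Here the $C_i$ are constants. The same holds as $x\to-\infty$, with $b,|x|$ in place of $a,x$.
\item[(iii)] Every solution satisfies $\vp<\vp_0$ and $g^2\int\vp^2=a+b-N$. It is even about some point if and only if $a=b$.
\end{enumerate}
\end{theorem}

Thus, up to translation, the walls from the Higgs phase at $-\infty$ to the symmetric phase at $\infty$ form the two-parameter family $0<N<2a<\infty$. There is also exactly one Higgs-to-Higgs wall for each $N>0$, and it is even.

The solutions of \cite{CCY} are constructed under the asymptotic conditions
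\begin{equation}\label{bc}
\begin{aligned}
\ln (w^2\vp^4)&=\alpha_1x-\lm x^2+\mathrm{O}(1), & \ln w^2&=\alpha_2x+\mathrm{O}(1), && x\to\infty,\\
\ln (w^2\vp^4)&=-\beta_1x-\lm x^2+\mathrm{O}(1),\quad & \ln w^2&=-\beta_2x+\mathrm{O}(1), && x\to-\infty.
\end{aligned}
\end{equation}
With $M=(\alpha_1+\beta_1)/\tan^2\theta$, Theorem 6.1 of \cite{CCY} gives existence when $\alpha_2,\beta_2<0$ and
\begin{equation}\label{old}
\max\{|\alpha_2|,|\beta_2|\}<M<|\alpha_2|+|\beta_2|.
\end{equation}
In these terms Theorem \ref{main} has the following consequence.

\begin{theorem}\label{sharp}
The problem \eqref{second}, \eqref{bc} has a solution if and only if $\alpha_2,\beta_2<0$ and
\begin{equation}\label{new}
\big||\alpha_2|-|\beta_2|\big|<M<|\alpha_2|+|\beta_2|.
\end{equation}
The solution is unique. Every solution of \eqref{second} with $\vp(\pm\infty)=0$ is one of these.
\end{theorem}

\begin{proof}
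By Theorem \ref{main}(ii), the conditions \eqref{bc} hold for some parameters exactly when $a,b<\infty$, that is, when $\vp(\pm\infty)=0$. In that case $a=-\alpha_2$ and $b=-\beta_2$. Integrating $(\ln (w^2\vp^4)+\lm x^2)''=g^2\tan^2\theta\,\vp^2$ gives $M=g^2\int\vp^2=a+b-N$. Hence $0<N<2\min\{a,b\}$ is the same as \eqref{new}. Translation by $x_0$ changes $(\alpha_1,\beta_1)$ into $(\alpha_1+2\lm x_0,\beta_1-2\lm x_0)$, so exactly one translate has the prescribed value of $\alpha_1-\beta_1$.
\end{proof}

The interval \eqref{old} is the upper half of the interval \eqref{new}. We note that the existence part of Theorem \ref{sharp} is also within reach of the method of \cite{CCY}, if their Trudinger--Moser inequality is applied without the intermediate Schwarz inequality. That method does not address necessity, uniqueness, or the Higgs ends. The proof of Theorem \ref{main} below is independent of it.

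\section{Analysis at infinity and proof of necessity}

Take $g\vp_0x$ as the new coordinate, and set $\e^u=4w^2/\vp_0^2$, $\e^v=\vp^2/\vp_0^2$, and $k=1/\cos^2\theta$. Then \eqref{second} becomes
\begin{equation}\label{sys}
u''=-\e^u-\e^v,\qquad 2v''=\e^u+k(\e^v-1).
\end{equation}
The three invariants are divided by $g\vp_0$, which preserves $\PP$. So from now on
\[
N=\int\e^u,\qquad a=-u'(\infty),\qquad b=u'(-\infty).
\]
The reflection $x\mapsto-x$ preserves \eqref{sys} and exchanges $a$ and $b$.

We begin with two elementary lemmas. The first assertion is the one-dimensional Keller--Osserman argument \cite{K,O}.

\begin{lemma}\label{L1}
Let $f\in C^2(\R)$ and $c,K>0$.
\begin{enumerate}
\item[(i)] If $f''\ge c(\e^f-1)$, then $f\le0$.
\item[(ii)] If $f\le0$ and $f''\ge-K$, then $(f')^2\le2K|f|$. In particular, $\sqrt{|f|}$ is Lipschitz with constant $\sqrt{K/2}$.
\end{enumerate}
\end{lemma}

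\begin{proof}
(i) Suppose $f(x_0)>0$. After a reflection, $f'(x_0)\ge0$. Then $f$ is convex on $[x_0,\infty)$ and increases to $\infty$. Multiplying by $f'$ and integrating, we get $(f')^2\ge c\e^f$ for large $x$. Thus $(\e^{-f/2})'\le-\sqrt c/2$ for large $x$, which is impossible.

(ii) Put $y=f'(x)/K$ in $0\ge f(x+y)\ge f(x)+f'(x)y-Ky^2/2$.
\end{proof}

\begin{lemma}\label{L2}
Let $\kappa>0$, $L,H\ge0$, and $L_*=L+H^2/(2\kappa)$. Let $I$ be an interval, and let $h\ge0$ be continuous with $\int_Ih\le H$. Suppose $f\in C^2(I)$ satisfies $f''\le h-\kappa$ wherever $f\le-L$.
\begin{enumerate}
\item[(i)] If $f(x_0)<-L_*$ and $f'(x_0)\le0$, then
\begin{equation}\label{trap}
f(x_0+y)\le f(x_0)+Hy-\tfrac\kappa2y^2,\qquad y\ge0,\quad x_0+y\in I.
\end{equation}
\item[(ii)] If $I=\R$ and $\int_0^\infty\e^f=\infty$, then $f$ is bounded below on $[0,\infty)$. If $I=\R$ and $\int_0^\infty\e^f<\infty$, there is $x_0>0$ with $f(x_0)<-L_*$ and $f'(x_0)<0$, so that $\e^f$ has Gaussian decay at $\infty$.
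\item[(iii)] If $I=\R$ and both $\int_{-\infty}^{x_0}\e^f$ and $\int_{x_0}^\infty\e^f$ are at least $\delta>0$, then $f(x_0)\ge-C$, where $C$ depends only on $\delta,\kappa,L,H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As long as $f\le-L$, two integrations give \eqref{trap}. The right-hand side of \eqref{trap} is at most $f(x_0)+H^2/(2\kappa)<-L$, so $f$ never returns to $-L$.

(ii) If $f$ is bounded below on $[0,\infty)$, the integral diverges. Otherwise fix $\ell>\max\{L_*,|f(0)|\}$. There is an interval in $(0,\infty)$ on which $f\le-\ell$ and across which $f$ drops from $-\ell$ to $-\ell-1$. The mean value theorem gives $x_0$, and the integral converges by (i).

(iii) If $f(x_0)<-L_*$, apply (i) to $f$ or to its reflection about $x_0$. One of the two integrals is then at most $\e^{f(x_0)}\int_0^\infty\e^{Hy-\kappa y^2/2}\,\dd y$.
\end{proof}

Now let $(u,v)$ be a solution of \eqref{sys}. The function $u$ is strictly concave. If $u'\ge0$ everywhere, then $u''\le-\e^{u(0)}$ for $x>0$, which is absurd. Likewise $u'\le0$ cannot hold everywhere. Hence $u$ has a unique critical point, $a,b\in(0,\infty]$, $\e^u$ decays at least exponentially at both ends, and $0<N<\infty$.

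Lemma \ref{L1}(i) gives $v\le0$. In fact $v<0$, because $v''>0$ at a zero of $v$. Lemma \ref{L1}(ii) applies to $v$ with $K=k/2$, and Lemma \ref{L2} applies to $v$ with
\begin{equation}\label{const}
L=\ln2,\qquad \kappa=k/4,\qquad h=\e^u/2.
\end{equation}

We introduce the two increasing functions
\begin{equation}\label{stau}
s(x)=\int_{-\infty}^x\e^u,\qquad \tau=-u'-s.
\end{equation}
They satisfy
\begin{equation}\label{ends}
\tau'=\e^v\in(0,1),\qquad \tau(-\infty)=-b,\qquad \tau(\infty)=a-N.
\end{equation}
In particular $\int\e^v=a+b-N$. Since $\int u'\e^u=0$ and $\int s\,\e^u=N^2/2$, we obtain the balance identity
\begin{equation}\label{bal}
\int\Big(\tau+\frac N2\Big)\e^u=0.
\end{equation}
The strictly increasing function $\tau+N/2$ must therefore change sign, that is,
\[
-b+\frac N2<0<a-\frac N2.
\]
This proves that $(N,a,b)\in\PP$.

We next establish Theorem \ref{main}(ii). By reflection it suffices to consider $x\to\infty$.

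If $a<\infty$, then $\int_0^\infty\e^v<\infty$ by \eqref{ends}, and $\e^v$ has Gaussian decay by Lemma \ref{L2}(ii). Thus $u''$ and $v''+k/2$ decay exponentially, and two integrations give the stated expansions.

If $a=\infty$, then $v$ is bounded on $[0,\infty)$ by Lemma \ref{L2}(ii), and so is $v'$ by Lemma \ref{L1}(ii). Integrating the second equation in \eqref{sys}, we find that the positive Lipschitz function $1-\e^v$ is integrable on $(0,\infty)$. Hence, using Lemma \ref{L1}(ii) again,
\begin{equation}\label{higgs}
v(x)\to0,\qquad v'(x)\to0\qquad\text{as }x\to\infty.
\end{equation}
Also $u''+1\in L^1(0,\infty)$, so $\e^u$ has Gaussian decay. Write
\[
v''=\tfrac k2qv+\tfrac12\e^u,\qquad q=(\e^v-1)/v.
\]
Since $|q-1|\le|v|/2\in L^1(0,\infty)$, the equation $y''=\frac k2qy$ has solutions $y_\pm\sim\e^{\pm\sqrt{k/2}\,x}$ (see \cite[Chapter XI]{H}). Variation of constants, with integration from $\infty$, gives a particular solution of the inhomogeneous equation which decays faster than any exponential. By \eqref{higgs}, $v$ differs from it by a multiple of $y_-$. Thus $v=\mathrm{O}(\e^{-\sqrt{k/2}\,x})$ and $u''+1$ decays exponentially. Integrating and undoing the scaling, we obtain the stated estimates.

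\section{Proof of uniqueness by monotone transport}

Let $(u_1,v_1)$ and $(u_2,v_2)$ be solutions with the same $(N,a,b)$, and define $s_i,\tau_i$ by \eqref{stau}. By \eqref{sys}, the function $2v_i'-s_i-k\tau_i+kx$ is constant. Translating the solution by $x_0$ adds $kx_0$ to this constant. So we may translate the two solutions separately to arrange that
\[
2v_i'=s_i+k(\tau_i-x),\qquad i=1,2.
\]
We show that they now coincide. Put $V=v_1-v_2$, $S=s_1-s_2$, and $T=\tau_1-\tau_2$. Then
\begin{equation}\label{diff}
2V'=S+kT,\qquad T'=\e^{v_1}-\e^{v_2}.
\end{equation}

First, we compare the Higgs fields. Since the two solutions have the same $N$, the function $S$ decays exponentially at both ends. If $a<\infty$, then $\tau_1(\infty)=\tau_2(\infty)$ is finite, so $T$ has Gaussian decay at $\infty$, while $V=\mathrm{O}(x)$. If $a=\infty$, then $V,V'\to0$ by \eqref{higgs}, and $T\to0$ by \eqref{diff}. The same reasoning applies at $-\infty$. In all cases $T$ is bounded and $VT\to0$ at both ends. Integrating
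\[
(2VT)'=ST+kT^2+2V(\e^{v_1}-\e^{v_2})\ge ST+kT^2,
\]
we obtain
\begin{equation}\label{A}
k\int T^2\le-\int ST.
\end{equation}

Next, we compare the $W$-fields. Let $X_i:(0,N)\to\R$ be the inverse of $s_i$, and let $R_i(t)=\e^{u_i(X_i(t))}$. Then
\[
X_i'=\frac1{R_i},\qquad R_i'=u_i'(X_i)=-t-\tau_i(X_i),
\]
and consequently
\begin{equation}\label{RX}
\big[(R_1-R_2)(X_1-X_2)\big]'=-\big(\tau_1(X_1)-\tau_2(X_2)\big)(X_1-X_2)-\frac{(R_1-R_2)^2}{R_1R_2}.
\end{equation}
The exponential decay of $\e^{u_i}$ gives $X_i(t)=\mathrm{O}(|\ln t|)$ as $t\to0$. Since $|\tau_i(x)|\le C+|x|$ and $R_i(0+)=0$, we also have $R_i(t)=\mathrm{O}(t|\ln t|)$. The same estimates hold at $t=N$, with $N-t$ in place of $t$. Hence the bracket in \eqref{RX} tends to zero at both ends, the first term on the right is integrable, and
\begin{equation}\label{B}
\int_0^N\big(\tau_1(X_1)-\tau_2(X_2)\big)(X_1-X_2)\,\dd t\le0.
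\end{equation}

Finally, we connect the two comparisons. Because $\tau_1$ and $\tau_2$ are increasing, for either order of $X_1,X_2$ we have
\[
\int_{X_2}^{X_1}\tau_1\,\dd x\le\tau_1(X_1)(X_1-X_2),\qquad
\int_{X_2}^{X_1}\tau_2\,\dd x\ge\tau_2(X_2)(X_1-X_2).
\]
Subtracting these and using \eqref{B}, we get
\[
\int_0^N\int_{X_2(t)}^{X_1(t)}T(x)\,\dd x\,\dd t\le0.
\]
This double integral converges absolutely, since $T$ is bounded and $X_1,X_2$ are integrable. For fixed $x$, the set $\{t\mid x<X_i(t)\}$ has measure $N-s_i(x)$. By Fubini's theorem the double integral therefore equals $-\int ST$.

It follows from \eqref{A} that $T\equiv0$. Then \eqref{diff} gives $v_1=v_2$ and $S\equiv0$, whence $u_1=u_2$. This proves uniqueness up to translation.

If $a=b$, a solution and its reflection have the same invariants, so the solution is even about the maximum point of $u$. The converse is clear. Thus Theorem \ref{main}(iii) is proved as well.

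\section{Construction of the walls by a continuity method}

For $z\in\R^3$, let $(u,v)$ solve \eqref{sys} on its maximal interval $I$, with
\[
u'(0)=0,\qquad (u(0),v(0),v'(0))=z.
\]
Set $F(x)=\int_0^x\e^u$. For $x>0$ we have $u'\le-F$, so $\e^u+F^2/2$ is nonincreasing there. The same argument on $x<0$ gives
\begin{equation}\label{mass}
\int_I\e^u\le2\sqrt{2\e^{u(0)}}.
\end{equation}
Hence Lemma \ref{L2} applies to $v$ on $I$, with the choices \eqref{const} and with $H$ uniform for $z$ in a bounded set.

Let $\Sigma$ be the set of $z$ for which $I=\R$, and put $\Pi(z)=(N,a,b)$. By Sections 3 and 4, the map $\Pi:\Sigma\to\PP$ is injective. Let $\PP_0=\{(N,a,b)\in\PP\mid a,b<\infty\}$ and $\Sigma_0=\Pi^{-1}(\PP_0)$.

\begin{lemma}\label{cont}
The map $\Pi$ is continuous on $\Sigma$.
\end{lemma}

\begin{proof}
Let $z_j\to z$ in $\Sigma$, so that $(u_j,v_j)\to(u,v)$ in $C^1_{\rm loc}(\R)$. Since $u'(1)<0<u'(-1)$, concavity gives $\e^{u_j}\le C\e^{-c|x|}$ uniformly in $j$. So the integrals of $\e^{u_j}$ over both half-lines converge, and $N_j\to N$.

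We have $a_j=\int_0^\infty(\e^{u_j}+\e^{v_j})$. If $a=\infty$, then $a_j\to\infty$ by Fatou's lemma. If $a<\infty$, take $x_0$ from Lemma \ref{L2}(ii). For large $j$ we have $v_j(x_0)<-L_*$ and $v_j'(x_0)<0$, so \eqref{trap} provides a common Gaussian majorant for the $\e^{v_j}$ on $[x_0,\infty)$. Hence $a_j\to a$. Similarly $b_j\to b$.
\end{proof}

\begin{lemma}\label{open}
The set $\Sigma_0$ is nonempty and open in $\R^3$.
\end{lemma}

\begin{proof}
Suppose there are points $x_-\le0\le x_+$ in $I$ with
\begin{equation}\label{crit}
v(x_\pm)<-L_*,\qquad \pm v'(x_\pm)\le0.
\end{equation}
By \eqref{trap} and its reflection, $\e^v$ is bounded by a Gaussian on $I$. Since $u\le u(0)$, both $u''$ and $v''$ are bounded on $I$. Thus $I=\R$ and $z\in\Sigma_0$.

If $u(0)=v'(0)=0$ and $v(0)$ is sufficiently negative, then \eqref{crit} holds with $x_\pm=0$. So $\Sigma_0$ is nonempty. For any $z\in\Sigma_0$, Lemma \ref{L2}(ii) gives \eqref{crit} with strict inequalities, and these persist for nearby data.
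\end{proof}

The inequality $N<2\min\{a,b\}$ is exactly what is needed for compactness.

\begin{lemma}\label{proper}
If $z_j\in\Sigma$ and $\Pi(z_j)\to(N,a,b)\in\PP$, then a subsequence of $\{z_j\}$ converges to a point of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\rho_j=\e^{u_j(0)}=\max\e^{u_j}$. From $u_j''\ge-(\rho_j+1)$ and \eqref{mass} we get
\[
\rho_j\sqrt{\frac{2\pi}{\rho_j+1}}\le N_j\le2\sqrt{2\rho_j}.
\]
So $u_j(0)$ is bounded. Put $D_j=\e N_j/\rho_j$. As $u_j$ is monotone on each half-line, $\e^{u_j(\pm D_j)}\le N_j/D_j=\rho_j/\e$. Concavity then yields the uniform bound
\begin{equation}\label{tail}
\e^{u_j(x)}\le\rho_j\e^{1-|x|/D_j}\le C\e^{-c|x|}.
\end{equation}

We claim that $v_j(0)$ is bounded below. If not, we may pass to a subsequence, and reflect if necessary, so that $v_j(0)\to-\infty$ and $v_j'(0)\le0$. By \eqref{ends} and \eqref{trap},
\begin{equation}\label{c1}
a_j-N_j-\tau_j(0)=\int_0^\infty\e^{v_j}\to0.
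\end{equation}
By Lemma \ref{L1}(ii), $v_j\to-\infty$ locally uniformly. Hence $\tau_j(x)-\tau_j(0)\to0$ for each $x$, while $|\tau_j(x)-\tau_j(0)|\le|x|$. Now \eqref{bal}, \eqref{tail}, and dominated convergence give
\begin{equation}\label{c2}
N_j\Big(\tau_j(0)+\frac{N_j}2\Big)=-\int\big(\tau_j-\tau_j(0)\big)\e^{u_j}\to0.
\end{equation}
Combining \eqref{c1} and \eqref{c2}, we get $a_j-N_j/2\to0$. This contradicts $N<2\min\{a,b\}$ and proves the claim.

Since $v_j<0$, the sequence $v_j(0)$ is bounded, and so is $v_j'(0)$ by Lemma \ref{L1}(ii). Thus a subsequence of $\{z_j\}$ converges to some $z$. The functions $u_j'',v_j''$ are uniformly bounded on $\R$, so the Arzel\`a--Ascoli theorem gives a solution on $\R$ with data $z$.
\end{proof}

We can now finish. The map $\Pi$ is continuous and injective on the nonempty open set $\Sigma_0\subset\R^3$. By Brouwer's invariance of domain theorem, $\Pi(\Sigma_0)$ is open in $\R^3$. By Lemmas \ref{cont} and \ref{proper}, $\Pi(\Sigma)$ is closed in $\PP$. Hence $\Pi(\Sigma_0)=\Pi(\Sigma)\cap\PP_0$ is both open and closed in the convex set $\PP_0$, and so equals $\PP_0$. Since $\PP_0$ is dense in $\PP$, we conclude that $\Pi(\Sigma)=\PP$. The same two lemmas and injectivity show that $\Pi^{-1}$ is continuous. The proof of Theorem \ref{main} is complete.

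\section{Domain walls in the $U(2)$ gauge theory}

In the $U(2)$ theory of \cite{Bol}, with gauge couplings $e,g$ and vacuum parameter $\xi$, the diagonal entries $q_1,q_2>0$ of the Higgs field satisfy
\begin{equation}\label{U2}
\begin{aligned}
(\ln q_1)''&=\tfrac{e^2}4\big((1+\gamma)q_1^2+(1-\gamma)q_2^2-2\xi\big),\\
(\ln q_2)''&=\tfrac{e^2}4\big((1-\gamma)q_1^2+(1+\gamma)q_2^2-2\xi\big),
\end{aligned}
\qquad\gamma=\frac{g^2}{e^2}.
\end{equation}
With $u_i=\ln(q_i^2/\xi)$ and the coordinate $\sqrt{e^2\xi/2}\,x$, this is the case $m=2$ of
\begin{equation}\label{Um}
u_i''=m\gamma\,\e^{u_i}+(1-\gamma)\sum_{j=1}^m\e^{u_j}-m,\qquad i=1,\dots,m.
\end{equation}
We treat all $m\ge1$, since this takes no more work.

In vector form \eqref{Um} reads $u''=\Gamma(\e^u-\one)$, where $\one=(1,\dots,1)$, exponentials are taken componentwise, and $\Gamma_{ij}=m\gamma\delta_{ij}+1-\gamma$. The matrix $\Gamma$ is positive definite, with eigenvalues among $m$ and $m\gamma$, and $\Gamma\one=m\one$. For a solution on $\R$, define
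\[
\tau=x\one+\Gamma^{-1}u',\qquad l_i=\tau_i(-\infty),\qquad r_i=\tau_i(\infty).
\]
The limits exist because $\tau_i'=\e^{u_i}$. Thus $(l,r)$ belongs to
\[
\QQ=\{(l,r)\mid-\infty\le l_i<r_i\le\infty,\ i=1,\dots,m\},
\]
and $\int\e^{u_i}=r_i-l_i$. Translation by $x_0$ adds $x_0$ to all the $l_i$ and $r_i$.

\begin{theorem}\label{thU}
For any $\gamma>0$ and $m\ge1$, the following hold for \eqref{Um}.
\begin{enumerate}
\item[(i)] The map $u\mapsto(l,r)$ is a homeomorphism from the set of all solutions on $\R$, topologized by their Cauchy data at $0$, onto $\QQ$.
\item[(ii)] Let $J=\{i\mid r_i=\infty\}$ have $p$ elements, and set $c_p=m/(\gamma(m-p)+p)$. As $x\to\infty$,
\[
\e^{u_i}\to c_p\quad(i\in J),\qquad u_i=-\tfrac12m\gamma c_px^2+\mathrm{o}(x^2)\quad(i\notin J).
\]
The same holds as $x\to-\infty$, with $J=\{i\mid l_i=-\infty\}$.
\end{enumerate}
\end{theorem}

For \eqref{U2}, this says that $(q_1^2,q_2^2)$ tends at each end to one of the four phases
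\[
(\xi,\xi),\qquad \Big(0,\frac{2\xi}{1+\gamma}\Big),\qquad \Big(\frac{2\xi}{1+\gamma},0\Big),\qquad (0,0).
\]
All sixteen ordered pairs of phases occur, and the number of parameters is the number of finite entries of $(l,r)$. Three cases deserve mention.

When all entries are finite, we recover Theorem 4.1 of \cite{CCY}.

When only $r_1$ is finite, we obtain a wall from $(\xi,\xi)$ to $(0,2\xi/(1+\gamma))$, unique up to translation, for every $\gamma>0$. This is the wall computed numerically for $\gamma=2$ in \cite{Bol}.

When only $r_1,r_2$ are finite, we obtain a two-parameter family of walls from $(\xi,\xi)$ to $(0,0)$. By uniqueness, $q_1\equiv q_2$ if and only if $r_1=r_2$. It was asked in \cite[Section 4]{CCY} whether the ansatz $q_1=q_2$ gives all solutions, and a negative answer was proved there for the boundary value $(0,0)$ at both ends. We see that the answer is negative for these walls as well.

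\section{Proof of the classification of the $U(2)$ walls}

We first obtain bounds. For a solution of \eqref{Um}, let $f=\ln(\frac1m\sum_j\e^{u_j})$ and $\pi_i=\e^{u_i}/\sum_j\e^{u_j}$. Since $m\sum_i\pi_i^2\ge1$,
\[
f''\ge\sum_i\pi_iu_i''=m\e^f\Big(m\gamma\sum_i\pi_i^2+1-\gamma\Big)-m\ge m(\e^f-1).
\]
By Lemma \ref{L1}(i), with $\gamma_0=\min\{\gamma,1\}$ and a constant $K=K(m,\gamma)$, we have
\begin{equation}\label{bd}
\sum_j\e^{u_j}\le m,\qquad |u_i''|\le K,\qquad u_i''\le m\gamma\e^{u_i}-m\gamma_0.
\end{equation}
So Lemma \ref{L1}(ii) applies to $u_i-\ln m$, and Lemma \ref{L2} applies to $u_i$ with $h=0$, $\kappa=m\gamma_0/2$, and $L=\ln(2\gamma/\gamma_0)$. Consequently $\e^{u_i}$ has Gaussian decay at $\infty$ for $i\notin J$, while $u_i$ and $u_i'$ are bounded on $[0,\infty)$ for $i\in J$.

Next we prove (ii). Suppose $J$ is nonempty. Let $A$ be the principal submatrix of $\Gamma$ indexed by $J$, and let $\eta=(u_i-\ln c_p)_{i\in J}$. Then $c_pA\one=m\one$, so $\eta''=c_pA(\e^\eta-\one)+E$, where $E$ has Gaussian decay. Therefore
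\[
(\eta\cdot A^{-1}\eta')'=\eta'\cdot A^{-1}\eta'+c_p\,\eta\cdot(\e^\eta-\one)+\eta\cdot A^{-1}E.
\]
As $\eta,\eta'$ are bounded, the nonnegative Lipschitz function $\eta\cdot(\e^\eta-\one)$ is integrable on $(0,\infty)$. Hence $\eta\to0$, and then $\eta'\to0$ because $\eta''$ is bounded. Whether or not $J$ is empty, for $i\notin J$ we get $u_i''\to(1-\gamma)pc_p-m=-m\gamma c_p$. The end $-\infty$ is treated by reflection.

For uniqueness, let $u,\tilde u$ have the same $(l,r)$, and put $U=u-\tilde u$ and $T=\tau-\tilde\tau$. Then $U'=\Gamma T$ and
\begin{equation}\label{UT}
(U\cdot T)'=T\cdot\Gamma T+U\cdot(\e^u-\e^{\tilde u})\ge T\cdot\Gamma T.
\end{equation}
Let $x\to\infty$. For $i\notin J$, $T_i$ has Gaussian decay and $U_i=\mathrm{O}(x^2)$. For $i\in J$, we have $U_i,U_i'\to0$. Since $A$ is invertible, $U'=\Gamma T$ then gives $T_i\to0$ for $i\in J$ too. Thus $U\cdot T\to0$ at $\infty$, and likewise at $-\infty$. By \eqref{UT}, $T\equiv0$, so $u=\tilde u$.

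For existence we need the counterparts of the three lemmas of Section 5. Continuity of $u\mapsto(l,r)$ follows from $r_i=\tau_i(0)+\int_0^\infty\e^{u_i}$ and the corresponding formula for $l_i$. As in Lemma \ref{cont}, one uses Fatou's lemma at an infinite endpoint and \eqref{trap} at a finite one.

For openness, choose $L_0$ so that all $u_i''\le-\frac12$ whenever all $u_j\le-L_0$. Suppose a local solution satisfies $u_i(x_\pm)<-L_0$ and $\pm u_i'(x_\pm)\le0$ for all $i$, at two points $x_-\le0\le x_+$. Then it extends to $\R$, and each $\e^{u_i}$ has Gaussian decay. As in Lemma \ref{open}, the Cauchy data with finite $(l,r)$ therefore form a nonempty open subset of $\R^{2m}$.

For compactness, consider a sequence of solutions whose invariants converge in $\QQ$. We omit the sequence index. There are fixed numbers $t_i$ and $\delta>0$ such that eventually $l_i<t_i-\delta$ and $t_i+\delta<r_i$. Define $x_i$ by $\tau_i(x_i)=t_i$. By Lemma \ref{L2}(iii), \eqref{bd}, and Lemma \ref{L1}(ii), both $u_i(x_i)$ and $u_i'(x_i)$ are bounded along the sequence. Now
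\[
u_i'=m\gamma\tau_i-G,\qquad G(x)=mx-(1-\gamma)\sum_j\tau_j(x),
\]
and $G'\ge m\gamma_0$ by \eqref{bd}. The values $G(x_i)$ are bounded, hence so are the differences $x_i-x_1$. Since $0<\tau_j'\le m$, all the $\tau_j(x_1)$ are bounded, and the formula for $G(x_1)$ shows that $x_1$ is bounded. As $|u_i''|\le K$, the data $u(0),u'(0)$ are bounded, and a subsequence converges in $C^1_{\rm loc}$ to a solution on $\R$.

The set of finite points of $\QQ$ is convex, open in $\R^{2m}$, and dense in $\QQ$. The last paragraph of Section 5 now applies without change and completes the proof of Theorem \ref{thU}.

\section{Conclusions}

We have described all solutions on the line of two non-Abelian BPS domain wall systems, for all values of their coupling parameters.

\begin{enumerate}
\item[(i)] For the electroweak equations, the solutions modulo translation are parametrized by the region $0<N<2\min\{a,b\}$ with $a,b\in(0,\infty]$. The restriction comes from the balance identity \eqref{bal}, and there is no other obstruction.

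\item[(ii)] For the boundary value problem of \cite{CCY}, solvability is equivalent to the strict triangle inequalities for $|\alpha_2|$, $|\beta_2|$, and $(\alpha_1+\beta_1)/\tan^2\theta$, with $\alpha_2,\beta_2<0$. The solution is always unique.

\item[(iii)] The cases $a=\infty$ and $b=\infty$ give the electroweak walls which reach the Higgs phase. Modulo translation, these consist of two mirror-image two-parameter families joining it to the symmetric phase, and a one-parameter family of even walls joining it to itself.

\item[(iv)] For the $U(2)$ equations and their $m$-component extension, a solution is uniquely specified by one arbitrary nonempty open interval $(l_i,r_i)$ for each component. The infinite endpoints determine the phases at the two ends.
\end{enumerate}

The arguments use the ordering of the real line, and we make no claim about the planar vortex equations.

\end{document}
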